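\documentclass[prl,aps,twocolumn]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{braket,amsmath,amssymb,amsthm,pifont}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks,breaklinks]{hyperref}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\spn}[1]{\langle #1\rangle}
\newcommand{\stmt}[2]{\par\smallskip\noindent\textbf{#1.} \textit{#2}\par\smallskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\renewcommand{\section}[1]{\par\textit{#1}.---\ignorespaces}

\begin{document}
\title{Minimal Contextual Ontological Model\\ of $n$-Qubit Stabilizer Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known efficient outcome-deterministic model of $n$-qubit stabilizer quantum mechanics stores $4n^2+2n$ bits.
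We give an efficient model that stores $n(n+3)/2+3$ bits for $n\ge3$, and prove that no outcome-deterministic model has even one ontic state fewer.
The reason is that an ontic state can be shared by at most five pure stabilizer states, whatever the number of qubits.
Five is attained, while the previous bound was exponential in $n$.
We also find the exact minimum for $\psi$-epistemic models, and show that $n^2/2-O(n)$ bits remain necessary at every fixed error probability below one.
\end{abstract}
\maketitle

A classical system that imitates the contextuality of quantum mechanics (QM) \cite{KS} must remember something about the measurements made on it.
The amount of memory is a natural measure of contextuality, but exact values are known mainly for small sets of observables and restricted lists of predictions \cite{Kleinmann,Trandafir}.
For quantum computation the central case is the stabilizer subtheory, which is contextual and still efficiently simulable with the tableau of Aaronson and Gottesman \cite{AG}.

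Lillystone and Emerson \cite{LE} gave two $\psi$-epistemic models of this subtheory, one outcome deterministic and the other quadratic in memory.
They asked whether every such model has to hold almost complete knowledge of the stabilizer group.
Hindlycke and Larsson \cite{HL} then combined outcome determinism with efficiency, in a model that stores a signed symplectic basis of $4n^2+2n$ bits.

Lower bounds come from limiting how many pure states can share one ontic state.
Karanjai, Wallman, and Bartlett \cite{KWB} found the limit five for two qubits by computer search, and gave the bound $5\cdot3^{n-2}$ for $n$ qubits, which is still the one used in recent work \cite{Yang}.
Related exclusion arguments appear in Refs.~\cite{PBR,Gao,Ipek}.
For simulation with errors, Anselm \textit{et al.}\ \cite{Anselm} proved that a one-way communication task on graph states needs $\Omega(n^2)$ bits at success probability $2/3$.
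In this article we replace $5\cdot3^{n-2}$ by $5$, and use this to determine the smallest possible number of ontic states exactly.

We use the standard stabilizer formalism and omit tensor product signs.
Modulo phase, a Pauli operator is a vector $p=(x,z)\in\mathbb F_2^{2n}$, and $p^\perp$ is the set of vectors that commute with it.
A \textit{context} is an $n$-dimensional subspace of commuting vectors.
We abbreviate product contexts as in $[XYZ]=\spn{XII,IYI,IIZ}$.
Any context is specified by the space $U$ of its $x$-parts together with a symmetric bilinear form on $U$, namely $\beta(x,x')=x^Tz'$ where $(x',z')$ is in the context.
By a \textit{state} we mean a pure stabilizer state, which is a context with $n$ signs.
The number of states is \cite{AG}
\begin{equation}
N_n=2^n\prod_{j=1}^n(2^j+1)=2^{n(n+3)/2}\prod_{j=1}^n(1+2^{-j}).
\label{eq:N}
\end{equation}

The \textit{distance} between contexts $L$ and $L'$ is $n-\dim(L\cap L')$, and contexts at distance one are \textit{adjacent}.
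For $L\neq L'$,
\begin{equation}
K\text{ adjacent to }L\text{ and }L'\;\Longrightarrow\;K\supseteq L\cap L'.
\label{eq:nbr}
\end{equation}
Indeed, if $K\cap L=K\cap L'$ then this space is $L\cap L'$.
Otherwise $K\subseteq L+L'$, and we take symplectic complements.

Measuring $p\neq0$ changes the context $L$ into
\begin{equation}
L^p=(L\cap p^\perp)+\spn p,
\end{equation}
whatever the outcome.
This equals $L$ if $p\in L$, and is adjacent to $L$ otherwise.
For each $p$ we fix a Clifford unitary that takes it to $Z$ on the last qubit.
The states left by a given outcome then become states of $n-1$ \textit{remaining qubits}, with contexts $L^p/\spn p$.

\section{Aim and setting}
A \textit{model} has a finite set $\Lambda$ of ontic states and a distribution on $\Lambda$ for each prepared state.
It has a stochastic map for each Hadamard, phase, and $CNOT$ gate.
For each Pauli observable $M$ it has probabilities $\Gamma_M(v,\lambda'|\lambda)$ of giving the eigenvalue $(-1)^v$ and moving from $\lambda$ to $\lambda'$.
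Nothing but $\lambda$ is kept between operations, so the memory is $\lceil\log_2|\Lambda|\rceil$ bits.
Until we turn to errors, a model must give the QM distribution of the outcome record for every finite sequence of operations.

A model has \textit{depth} $t$ if the ontic state fixes the outcomes of any $t$ consecutive commuting measurements.
Depth $0$ is no restriction, and depth $1$ is outcome determinism.
Depth $n$ fixes the outcomes of a whole context, a property noted for the model of Ref.~\cite{HL}.
Our aim is the smallest model of each depth.

Let $F_\lambda$ be the set of states $\psi$ such that some run of positive probability ends with ontic state $\lambda$ and quantum state $\psi$.
The model is \textit{$\psi$-ontic} if $|F_\lambda|\le1$ for all $\lambda$, and \textit{$\psi$-epistemic} otherwise.

\section{A minimal ontological model}
The construction is elementary, and the work will lie in proving it optimal.
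Ref.~\cite{HL} attaches its hidden random bits to $n$ additional Pauli operators, which must also be stored.
We keep only the bits, using the old device of drawing random choices in advance \cite{Bell}.

The ontic state is a pair $(\psi,r)$ of a state and a string $r\in\{0,1\}^t$.
Preparation draws $r$ uniformly, and gates act on $\psi$ alone.
A measurement of $M$ has three steps.
\smallskip
\begin{enumerate}[A),left=1mm]
\item \textbf{Read the outcome.}
If $M\psi=(-1)^v\psi$, output $v$ and stop. Otherwise output $v=r_1$.
\item \textbf{Update the context.}
Replace $\psi$ by the state $(\mathbb I+(-1)^vM)\psi/\sqrt2$.
\item \textbf{Replace the used bit.}
Delete $r_1$, shift the string, and append a fair coin toss.
\end{enumerate}
\smallskip
For $t=0$, the coin is tossed in step A) instead.

\stmt{Theorem 1}{This is a model of the stabilizer subtheory with depth $t$ and $2^tN_n$ ontic states.
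For $t=n$, the ontic state fixes the outcomes of commuting sequences of any length.}

\pf
We claim that, conditioned on the record, $\psi$ is the QM state and $r$ is uniform.
This holds after preparation, and is preserved by gates and by measurements that stop in step A).
In any other measurement QM predicts a fair coin, which $r_1$ is.
Step B) is the QM update.
The other bits are independent of $r_1$, so step C) leaves a uniform string.
This proves the claim and gives the QM statistics.

A sequence of $t$ measurements reads only bits that were present at its start.
In a commuting sequence, a bit is read only for an observable that is independent of the earlier ones, so at most $n$ times.
\qed

\section{Memory and running time}
For $n\ge3$ the last product in Eqn.~\eqref{eq:N} lies between $2$ and $e$, so the memory is
\begin{equation}
\lceil\log_2(2^tN_n)\rceil=\tfrac12n(n+3)+t+2.
\label{eq:bits}
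\end{equation}
Conversion between a tableau and a string of this length takes polynomial time.
One numbers the subspaces $U$ of each dimension $d$ through their echelon forms, using the recursion $\binom nd_2=\binom{n-1}{d-1}_2+2^d\binom{n-1}d_2$, and then lists $\beta$ and the signs.

With $O(n)$ further bits, workspace included, every operation takes time $O(n^2)$.
For this we use the graph form of stabilizer states \cite{VdN,Anders,Elliott}.
We store a set of qubits on which Hadamard gates are understood, the upper triangle of a symmetric binary matrix $A$, and the signs of generators $g_j$ with vectors $(e_j,Ae_j)$.
Let $(x,z)$ be the vector of $M$ after conjugation by those Hadamard gates.
Then $c=z+Ax$ marks the generators that anticommute with $M$.
If $c=0$, comparing $M$ with $\prod_jg_j^{x_j}$ gives the outcome.
Otherwise pick $k$ with $c_k=1$. The projected state is stabilized by
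\begin{equation}
g_j'=g_jg_k^{c_j}\;\;(j\ne k),\qquad g_k'=(-1)^vM\prod_{j\neq k}(g_j')^{x_j}.
\end{equation}

These have the required $x$-parts outside qubit $k$.
Moreover $g_k'$ acts nontrivially on qubit $k$.
If it did not, it would be a product of $Z$ operators on other qubits that commutes with every $g'_j$, hence $\pm\mathbb I$, although it anticommutes with $g_k$.
If $g_k'$ acts as $Z$ on qubit $k$, toggle the Hadamard gate there.
Then multiply by $g_k'$ each other generator that acts as $X$ or $Y$ on qubit $k$.
This restores the form, and the new matrix is symmetric because the generators commute.

Apart from the toggle, the new $j$th generator ($j\ne k$) is the old one times at most the two saved operators $g_k$ and $g_k'$.
One pass therefore computes the multipliers, the signs, and row $k$, and a second pass overwrites the other entries of $A$ in place.

Up to phase, each elementary gate is a product of at most three rotations $(\mathbb I+iP)/\sqrt2$ with $P$ a signed Hermitian Pauli operator.
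Such a rotation fixes $\psi$ unless $P$ anticommutes with some $g_k$.
In that case $(\mathbb I+iP)\psi=(\mathbb I+iPg_k)\psi$, which is the projection just described for the observable $iPg_k$.

\section{Contextual behavior of two qubits}
We now turn to lower bounds.
A \textit{test} measures some $p\neq0$ and continues with a test on the remaining qubits, which may depend on the outcome.
Up to relabeling of outcomes, tests are the adaptive sequences of $n$ independent commuting Pauli measurements.
Call a set of states \textit{compatible} if every test has a record that is possible for all of them.
Each $F_\lambda$ is compatible, since a record that the model can produce from $\lambda$ must be possible for every member of $F_\lambda$.

Two compatible states have the same eigenvalue for any Pauli observable in both contexts, since a test may begin with that observable.
So they are nonorthogonal, and if they are distinct then so are their contexts.
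A compatible set also has the following property.
\smallskip
\begin{enumerate}[left=1mm]
\item[$(*)$] For every $p\ne0$, some outcome is possible for all members and leaves a compatible set on the remaining qubits.
\end{enumerate}
\smallskip
Otherwise we could measure $p$ and continue, for each outcome, with a test that leaves no common record.

Call a set $\F$ of contexts \textit{admissible} if it is the set of contexts of a compatible set.
Subsets and Clifford images of $\F$ are then admissible.
By $(*)$, so is $\F^p=\{L^p:L\in\F\}$ as a set of contexts on $n-1$ qubits.
This lets us remove qubits without following any signs.

For two qubits we use the classical description of the commutation structure by six points \cite{PayneThas,Saniga}.
The 15 contexts are the edges $ij$ of the complete graph on $\{1,\dots,6\}$.
The 15 observables are its perfect matchings, and an observable belongs to the three contexts that are its edges.
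The Clifford group induces all permutations of the vertices.
Disjoint edges are adjacent contexts, and incident edges have distance two.
Two disjoint triangles give the rows and columns of a Peres-Mermin (PM) square, where no assignment of values obeys all six product rules \cite{Peres,Mermin}.

\stmt{Lemma 1}{Let $\F$ be an admissible set of two-qubit contexts, viewed as a graph.
(a) If $ij$ and $ik$ are distinct edges of $\F$, then $jk\notin\F$, and no two incident edges of $\F$ both avoid $j$ and $k$.
(b) $\F$ has no 4-cycle.
(c) Either $\F$ is a 5-cycle, or it has at most four edges and at most three incident pairs.}

\pf
Take a compatible set with contexts $\F$.
Call an observable \textit{covered} if it lies in a member of $\F$, and a context \textit{heavy} if it contains at least two covered observables.
Let $\nu(p)$ be an outcome given by $(*)$.
If $p$ is covered, this is its eigenvalue in the states that cover it.

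The assignment $\nu$ obeys the product rule in each heavy context $\{p,a,b\}$, as in Theorem~2 of Ref.~\cite{KWB}.
To see this, let $a$ and $b$ be covered, and measure $p$ with outcome $\nu(p)$.
A state covering $a$ and a state covering $b$ both acquire the context $\{p,a,b\}$.
They remain compatible, so they become one state, with eigenvalues $\nu(p)$, $\nu(a)$, and $\nu(b)$.
Hence there are no two disjoint triangles of heavy edges.

An edge is heavy if it is in $\F$, or if it is disjoint from two incident edges of $\F$.
If $12,13\in\F$, then $12$, $13$, and the triangle $456$ are heavy.
So $23$ is not heavy, which gives (a).
The 4-cycle $12,23,34,41$ makes the triangles $125$ and $346$ heavy, which gives (b).

If $12,13,14\in\F$, then (a) allows no further edge except $56$, and (c) holds.
Otherwise all degrees are at most two.
By (a) and (b) there is no triangle, no 4-cycle, and no path through all six vertices.
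So $\F$ is a 5-cycle, or a union of disjoint paths with at most four edges in all.
\qed

We will need four inadmissible sets.
Each consists of $[ZZ]$, $[XX]$, and the following contexts:
\begin{equation}
\begin{aligned}
\E_1&:\ \spn{XZ,ZX},&\quad\E_2&:\ [XZ],[ZX],\\
\E_3&:\ [YZ],[ZY],&\E_4&:\ [YZ],[XY].
\end{aligned}
\label{eq:E}
\end{equation}
Label the vertices so that $[ZZ]=12$, $[XX]=13$, $[XZ]=56$, and $[ZX]=46$.
Adjacency then forces $\spn{XZ,ZX}=23$, $[YZ]=34$, $[ZY]=35$, and $[XY]=24$.
Thus $\E_1$, $\E_2$, and $\E_3$ violate (a), and $\E_4$ violates (b).
The set $\E_1$ is the PM obstruction used in Ref.~\cite{Gao}, and $\E_2$ is that of Refs.~\cite{PBR,KWB}.

\section{From two qubits to many}
A measurement can \textit{merge} two contexts, meaning that $L^p=L'^p$.
To avoid losing a factor for each qubit, we choose a measurement that merges nothing.
For six admissible contexts this is possible as long as $n\ge4$, and three qubits can be treated directly.

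\stmt{Theorem 2}{For every $n$, any six distinct states admit a test in which each record is impossible for at least one of them.
Hence $|F_\lambda|\le5$ in every model.}

\pf
We show that admissible sets $\F$ have at most five members.
One qubit has only three contexts, and Lemma~1 covers $n=2$.
For $n=3$ we use Table~\ref{tab:cases}, each row of which reduces some contexts to one of the sets \eqref{eq:E}.

\begin{table*}
\begin{ruledtabular}
\begin{tabular}{clclc}
Row&Contexts&$p$&Representatives of $ZI,\ IZ,\ XI,\ IX$&Image\\\hline
1&$[ZXX],\ [XZX],\ [XXZ]$&$ZZZ$&$ZII,\ IXX,\ XIX,\ IZI$&$\E_1$\\
2&$\Z,\ \X,\ \spn{XZI,ZXI,II\sigma}$&$IIZ$&$ZII,\ IZI,\ XII,\ IXI$&$\E_1$\\
3&$\Z,\ \X,\ [YYY]$&$ZZZ$&$ZZI,\ IZZ,\ IXX,\ XXI$&$\E_1$\\
4&$\Z,\ \X,\ [YYX]$&$XXY$&$ZIZ,\ IZZ,\ XII,\ IXI$&$\E_1$\\
5&$\Z,\ \X,\ [XZZ],\ [ZX\sigma]$&$IIZ$&$ZII,\ IZI,\ XII,\ IXI$&$\E_2$\\
6&$\Z,\ \X,\ [XZZ],\ [XXZ]$&$YYX$&$ZZI,\ IZZ,\ XIZ,\ XXI$&$\E_2$\\
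7&$\Z,\ \X,\ [YZZ],\ [ZYZ]$&$IIZ$&$ZII,\ IZI,\ XII,\ IXI$&$\E_3$\\
8&$\Z,\ \X,\ [YZZ],\ [YXX]$&$YYI$&$ZZI,\ IIZ,\ YII,\ IIX$&$\E_2$\\
9&$\Z,\ \X,\ [YZZ],\ [XXY]$&$IZI$&$ZII,\ IIZ,\ XII,\ IIX$&$\E_4$
\end{tabular}
\end{ruledtabular}
\caption{Inadmissible sets of three-qubit contexts, where $\Z=[ZZZ]$, $\X=[XXX]$, and $\sigma$ is $X$ or $Z$.
To check a row, keep the elements of each context that commute with $p$, and express them modulo $p$ in the listed basis of $p^\perp/\spn p$.}
\label{tab:cases}
\end{table*}

\textit{Three qubits, no pair at distance three.}
If all members of $\F$ contain a common $p\neq0$, measure it and use Lemma~1.
Suppose they do not.
By Eqn.~\eqref{eq:nbr} they are not all mutually adjacent, so there are members with $L_1\cap L_2=\spn a$ and $a\notin L_3$.
Choose nonzero $b\in L_1\cap L_3$ and $c\in L_2\cap L_3$.
Then $c\notin L_1$ and $b\notin L_2$, so $a,b,c$ are independent, and they commute.
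A Clifford unitary takes $c,b,a$ to $XII,IXI,IIX$.
Each $L_i$ contains exactly two of these, so one-qubit gates that fix $X$ bring $L_1,L_2,L_3$ to row~1, a contradiction.

\textit{Three qubits, some pair at distance three.}
We may take this pair to be $\Z=[ZZZ]$ and $\X=[XXX]$.
It is preserved by $CNOT$ circuits, which perform any change of basis on the $x$-parts, and by $HHH$, which exchanges $\Z$ and $\X$.

Let $(U,\beta)$ describe a further member.
A symmetric binary form is either diagonalizable or alternating \cite{Albert}.
In dimension at most three a nonzero alternating form has rank two, and this is excluded by row~2.
So a $CNOT$ circuit turns the member into a product context, which we call its type.
Rows 3 and 4, together with $HHH$, exclude the types that have two or more letters $Y$.
Three classes remain:
\begin{equation*}
\text{(i) }[XZZ],[XXZ];\quad\text{(ii) }[YZZ],[XXY];\quad\text{(iii) }[XYZ].
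\end{equation*}
It suffices to show that $\F$ has at most one member in each class.

A context $L$ of type $[XZZ]$ or $[YZZ]$ is fixed by its type and the vector that spans $U$.
One of type $[XXZ]$ or $[XXY]$ is fixed by its type and the plane $L\cap\X$.
Take two members of class (i), or two of class (ii).
If their types agree, we may assume by $HHH$ that they are given by vectors, and then that the vectors are $e_1$ and $e_2$.
This is row~5 with $\sigma=Z$, or row~7.
If their types differ, we may take the vector to be $e_1$ and the plane to be $\spn{e_2,e_3}$ or $\spn{e_1,e_2}$.
The first choice is row~5 with $\sigma=X$, or row~8.
The second is row~6 or row~9.

A context $L$ of class (iii) is fixed by the vectors $\xi$ and $\zeta$ that span $L\cap\X$ and $L\cap\Z$.
Let $L'$ be a second one, with vectors $\xi'$ and $\zeta'$.
By $HHH$ we may assume $\xi\neq\xi'$.
At least two elements of $\X$ anticommute with both $\zeta$ and $\zeta'$, so choose such an element $p\neq\xi+\xi'$.
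Then $L^p\cap\X=\spn{\xi,p}$ and $L'^p\cap\X=\spn{\xi',p}$ are distinct planes.
Hence $L^p$ and $L'^p$ are distinct and adjacent to $\X^p=\X$.

If $w\in\Z\cap p^\perp$ lies in $L^p$, then $w\in L$ or $w+p\in L$.
The latter is impossible, because $w+p$ anticommutes with $\zeta$.
The former gives $w=0$, because $\zeta\notin p^\perp$.
So $L^p$ has distance two from $\Z^p$, as do $L'^p$ and $\X$.
With $\X=12$ and $\Z^p=13$, we can therefore label $L^p=34$ and $L'^p=35$.
This is the graph of $\E_3$, which completes the case $n=3$.

\textit{Four or more qubits.}
Suppose $|\F|=6$.
We count the $p$ that merge a pair $L\ne L'$ into some $K$, and write $R=L\cap L'$.
The context $K$ is equal or adjacent to each of $L$ and $L'$.
So their distance is at most two, and $K\supseteq R$ by Eqn.~\eqref{eq:nbr}.
At distance one, $p$ lies in $R^\perp\setminus R$, which has $3\cdot2^{n-1}$ elements and depends only on $R$.
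At distance two, $K$ is one of the three common neighbors of $L$ and $L'$ in the two-qubit space $R^\perp/R$, and $p\in K\setminus(L\cup L')$.
This allows $3\cdot2^{n-2}$ vectors.

No four members of $\F$ are cyclically adjacent.
If $L_1,L_2,L_3,L_4$ were, they would all contain $L_1\cap L_3$ by Eqn.~\eqref{eq:nbr}.
Measuring $n-2$ independent elements of this space would leave two edges that are both disjoint from two other edges.
On six vertices each of these pairs is incident, against Lemma~1(a).

For each $(n-1)$-dimensional space that is the intersection of two members of $\F$, select one such pair.
The selected pairs form a graph on the six members.
It has no 4-cycle, and by Eqn.~\eqref{eq:nbr} no triangle.
Such a graph has at most six edges: if it is not a forest, a shortest cycle has length five or six and no chord, and a vertex outside it has at most one neighbor on it.
Unselected adjacent pairs contribute no new set $R^\perp\setminus R$.
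Since there are 15 pairs in all, the number of merging vectors is at most
\begin{equation}
6\cdot3\cdot2^{n-1}+9\cdot3\cdot2^{n-2}=63\cdot2^{n-2}<4^n-1.
\end{equation}
The inequality reads $252<255$ for $n=4$, and persists for larger $n$.
So some $\F^p$ is an admissible set of six contexts on $n-1$ qubits, which is impossible by induction.
\qed

\section{The exact memory cost}
Theorem~2 leaves room for saving a factor of five by sharing ontic states.
The gates remove this room, because a model in which one pair of states shares an ontic state must let every equivalent pair do so.

The smallest $\psi$-epistemic model turns out to be the eight-state model \cite{WB} run on one logical qubit, which is in essence the second model of Ref.~\cite{LE}.
A stabilizer code with one logical qubit contains six states, the vertices of an octahedron.
A \textit{face} consists of one vertex on each of the three axes.
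Every state lies in $2^n-1$ such codes, so the total number of faces is
\begin{equation}
E_n=\tfrac43(2^n-1)N_n.
\end{equation}

The \textit{face model} has these as its ontic states.
To prepare $\psi$, draw a code containing it and one of the four faces of that code containing it, uniformly.
Gates move the face, and a stabilizer of the code returns its eigenvalue.
If $M$ anticommutes with a stabilizer $g$ of the code, return a fair coin $v$ and move the face by the Clifford unitary $(\mathbb I+(-1)^vMg)/\sqrt2$, which acts on the code as the normalized projection.
Any other $M$ is a logical axis.
Then return the value of the face's vertex on that axis, and redraw the other two vertices.
Given the record and the code, each rule keeps the face uniform among the four that contain the QM state, and so gives the QM statistics.

\stmt{Theorem 3}{Let $n\ge2$.
The smallest $\psi$-epistemic model has exactly $E_n$ ontic states.
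For $0\le t\le n$, the smallest model of depth $t$ has exactly $2^tN_n$ ontic states.}

\pf
The face model and Theorem~1 attain these numbers.
For the lower bounds, note that running a Clifford circuit $C$ from $\lambda$ leads to some $\lambda'$ with
\begin{equation}
CF_\lambda\subseteq F_{\lambda'}.
\label{eq:cov}
\end{equation}

Take a $\psi$-epistemic model.
Suppose first that any two states in any $F_\lambda$ have adjacent contexts.
By Eqn.~\eqref{eq:nbr} and compatibility, a largest $F_\lambda$ is then an edge or a face of one octahedron.
By Eqn.~\eqref{eq:cov} and maximality, each of its Clifford images equals some $F_{\lambda'}$.
These images are all the edges, or all the faces, of all the codes.
An octahedron has twelve edges and eight faces, so $|\Lambda|\ge E_n$.

Suppose next that some $F_\lambda$ contains a pair at distance $d\ge2$.
Every ordered nonorthogonal pair at distance $d$ is Clifford equivalent to $\ket0^{\otimes n}$, $\ket+^{\otimes d}\ket0^{\otimes(n-d)}$; see, e.g., Ref.~\cite{Ipek}.
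So each such pair occurs in some $F_{\lambda'}$.
There are $N_nK_d$ of them, where counting $U$, $\beta$, and the $d$ free signs gives
\begin{equation}
K_d=\binom nd_2\,2^{d(d+3)/2}.
\end{equation}
For $n\ge3$ we have $K_d\ge32(2^n-1)$.
This follows from $\binom nd_2\ge2^n-1$ if $d<n$, and from $K_n\ge2^{3n}$ if $d=n$.
By Theorem~2 an ontic state holds at most 20 ordered pairs, so $|\Lambda|\ge\frac85(2^n-1)N_n>E_n$.

For $n=2$, let $F$ be a largest $F_\lambda$ among those with a pair at distance two.
Again each Clifford image of $F$ equals some $F_{\lambda'}$.
By Lemma~1(c), the graph of $F$ is one of the 72 5-cycles, or contains between one and three of the 60 incident pairs of edges.
In both cases it has at least 20 images under vertex permutations.
Pauli gates preserve contexts, and only the identity fixes two states at distance two, so each image graph comes from at least 16 sets of states.
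Hence $|\Lambda|\ge320>240=E_2$.

Finally take a model of depth $t\le n$.
If it is $\psi$-epistemic, then $|\Lambda|\ge E_n\ge2^nN_n$.
If it is $\psi$-ontic, the preparations have disjoint supports.
Each state has $t$ commuting observables for which all $2^t$ records occur, such as $X_1,\dots,X_t$ for $\ket0^{\otimes n}$.
So each support has at least $2^t$ elements.
\qed

If only measurements are to be simulated, the last count and Theorem~2 still give $|\Lambda|\ge2^tN_n/5$.

\section{Models that make errors}
Say that a model has \textit{error} $\epsilon$ if, for each preparation and each fixed sequence of operations, it gives a record that is impossible in QM with probability at most $\epsilon$.
This includes every model within total variation distance $\epsilon$ of QM.
A small constant error saves only a constant number of bits, and no fixed error changes the leading term.

\stmt{Theorem 4}{Consider a model with error $\epsilon$ on $n\ge2$ qubits.
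(a) If $\epsilon\le10^{-8}$, then $|\Lambda|\ge N_n/5$.
(b) For each $\epsilon<1$ there is a constant $C_\epsilon$ such that $\log_2|\Lambda|\ge n^2/2-C_\epsilon n$.}

\pf
(a) The \textit{random test} picks each observable uniformly among the nonzero vectors of the remaining qubits, regardless of the outcomes.
Consider six distinct $m$-qubit states, and a procedure that answers each observable before seeing the next.
Let $\gamma_m$ be the infimum, over states and procedures, of the probability that the record is impossible for at least one of the six.
For $m\le4$, the random test follows the test of Theorem~2 with probability at least $(255\cdot63\cdot15\cdot3)^{-1}$, so $\gamma_m\ge1/722925$.

At most $3\cdot2^{m-1}$ observables can take two given distinct states to the same state.
For different contexts this was shown above.
For a common context $L$, the signs must agree on the hyperplane $L\cap p^\perp$, which fixes $p$ modulo $L$ and leaves $2^m$ choices.
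If the first observable avoids these for all 15 pairs, then either its outcome is impossible for one of the states, or six distinct states remain.
Thus, for $m\ge5$,
\begin{equation}
\gamma_m\ge\Big(1-\frac{45\cdot2^{m-1}}{4^m-1}\Big)\gamma_{m-1}.
\end{equation}
The factors for $m=5$ and $6$ exceed $0.29$ and $0.64$, and the subtracted terms for $m\ge7$ sum to less than $0.36$.
The product of all factors exceeds $0.1$, so $\gamma_n>10^{-7}$.

For each state $\psi$, averaging gives an ontic state from which the random test produces a record impossible for $\psi$ with probability at most $\epsilon$.
If six states were given the same ontic state, we would have $\gamma_n\le6\epsilon<10^{-7}$.
This proves (a).

(b) We use a game between two classical players who cannot communicate.
Alice receives a uniformly random graph on four vertices, and names a state with the same context as its graph state.
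Bob independently receives a uniformly random column of the PM square
\begin{equation}
\begin{matrix}XIII&IIXI&XIXI\\IIZX&ZXII&ZXZX\\XIZX&ZXXI&YXYX\end{matrix}
\end{equation}
and names three outcomes.
They win if these are possible for Alice's state.
The rows lie in the contexts of the graphs with edge sets $\emptyset$, $\{12,34\}$, and $\{13\}$.
In a perfect deterministic strategy, Alice's answers to these graphs would give values that obey the product rules of all rows and all columns.
So no perfect strategy exists.
By the parallel repetition theorem \cite{Raz}, there is then a $\theta<1$ such that $\ell$ independent copies are all won with probability at most $\theta^\ell$, also with shared randomness.

Let $k=4\ell<n$, and run the following experiment on the model.
Prepare the graph state of a uniformly random adjacency matrix $A$, giving an ontic state $\lambda$.
Choose a uniformly random invertible binary matrix $G$, and let $V$ consist of its first $k$ columns.
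Apply the $CNOT$ circuit $\ket{Gy}\mapsto\ket y$, and measure $Z$ on the last $n-k$ qubits.
In QM every outcome is possible, and leaves the graph state of $B=V^TAV$ up to Pauli $Z$ gates.
Split the $k$ qubits into $\ell$ blocks of four, and remove the edges between blocks by controlled-$Z$ gates.
Finally measure an independent random column on each block.

Let $\delta$ be the total variation distance between $(V,\lambda,B)$ and the same triple with $B$ replaced by an independent uniform adjacency matrix.
The players can imitate the experiment.
They share $G$, $\lambda$, the $Z$ outcomes, and the ontic state after these, all distributed as in the experiment.
They also share independent uniform edges between blocks, which together with Alice's $\ell$ graphs form a uniform $B$.
Alice draws $A$ from its conditional distribution given $(V,\lambda,B)$, and names the resulting block states; if the condition has probability zero she answers arbitrarily.
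Bob runs the model on the controlled-$Z$ gates and his columns.
Up to those gates, the model depends on $A$ only through $\lambda$.
The imitation is therefore within distance $\delta$ of the experiment, and
\begin{equation}
1-\epsilon-\delta\le\theta^\ell.
\label{eq:game}
\end{equation}

We bound $\delta$ by the collision argument of the leftover hash lemma \cite{ILL}.
First let $V$ be uniform among all $n\times k$ matrices, and put $Q=2^{k(k-1)/2}$.
Let $A'$ be an independent copy of $A$ given $\lambda$, and $D=A+A'$.
The Cauchy-Schwarz inequality gives $4\delta^2\le Q\Pr[V^TDV=0]-1$.
For fixed $D$, with $V_i$ the columns of $V$,
\begin{align}
\Pr_V[V^TDV=0]&=\frac1Q\sum_\tau\mathbb E_V(-1)^{\sum_{i<j}\tau_{ij}V_i^TDV_j}\notag\\
&\le\frac1Q+2^{-\operatorname{rank}D},
\end{align}
where $\tau$ runs over the $k\times k$ adjacency matrices.
Indeed, if row $i$ of $\tau$ is nonzero, the average over $V_i$ vanishes unless $D\sum_j\tau_{ij}V_j=0$, and this has probability $2^{-\operatorname{rank}D}$.

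Each value of $D$ has probability at most $\sum_\lambda\max_A\Pr[A,\lambda]\le|\Lambda|2^{-n(n-1)/2}$.
At most $4^{sn}$ matrices have rank $s$ or less, since they factor through $\mathbb F_2^s$.
Also, $V$ has full rank with probability at least $1-2^{k-n}\ge\frac12$, so conditioning on this at most doubles $\delta$.
In the experiment we thus have
\begin{equation}
\delta^2\le Q\big(2^{-s}+4^{sn}|\Lambda|2^{-n(n-1)/2}\big).
\label{eq:hash}
\end{equation}

Put $\eta=(1-\epsilon)/2$.
Choose $\ell$ with $\theta^\ell\le\eta$, and then $s$ with $Q2^{-s}\le\eta^2/2$.
Both depend only on $\epsilon$.
Eqn.~\eqref{eq:game} gives $\delta\ge\eta$, and Eqn.~\eqref{eq:hash} then gives $\log_2|\Lambda|\ge n(n-1)/2-s(2n+1)$.
The cases $n\le k$ are absorbed in $C_\epsilon$.
\qed

Both parts use that a model answers each measurement before it sees the next.
The $\Omega(n^2)$ bound of Ref.~\cite{Anselm} does not need this restriction.
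For ontological models, Theorem~4 supplies the sharp coefficient, at every error below one.

\section{Examples}
To see the contextuality of the minimal model, take $n=t=2$ and the ontic state $(\ket{00},r_1r_2)$.
The sequence $ZZ;XX;YY$ gives the outcomes $0$, $r_1$, $1\oplus r_1$.
The sequence $ZX;XZ;YY$ gives $r_1$, $r_2$, $r_1\oplus r_2$.
The parities are odd and even, as the PM square requires, and for $r_2=0$ the same ontic state gives $YY$ different values in the two contexts.
By Theorem~3, two qubits need exactly 60, 120, and 240 ontic states at depths 0, 1, and 2.

Our second example shows that $|F_\lambda|=5$ occurs in an actual model for every $n\ge2$.
We start from the five states listed in Ref.~\cite{KWB}, with stabilizer groups
\begin{equation}
\begin{gathered}
\spn{XI,IX},\ \spn{ZI,IZ},\ \spn{XI,IZ},\\
\spn{YI,IX},\ \spn{ZZ,YX}.
\end{gathered}
\end{equation}
Their contexts form a 5-cycle, and they cover ten observables, all with eigenvalue $+1$.
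The other heavy contexts are the five edges at the sixth vertex, whose product rules are
\begin{equation}
\begin{gathered}
IY=XI\cdot XY,\quad ZX=ZI\cdot IX,\quad YZ=YI\cdot IZ,\\
YY=-XX\cdot ZZ,\quad ZY=-XZ\cdot YX.
\end{gathered}
\end{equation}
So the assignment with $\nu(YY)=\nu(ZY)=-1$, and $\nu=+1$ otherwise, obeys the rule of every heavy context.
For any $p$, the outcome $\nu(p)$ is then possible for all five states, and those that acquire the same context become equal.
The five results therefore lie in one face of the code defined by that outcome.

Append $\ket0^{\otimes(n-2)}$ to the five states, so that they lie in a code with two logical qubits.
For each Clifford image $\Pi$ of this set, add to the face model an ontic state $\Pi$ and five ontic states $(\Pi,\psi)$ with $\psi\in\Pi$.
Fix one $\Pi$, and let the preparation of each $\psi\in\Pi$ give $\Pi$ with probability $1/8$ and $(\Pi,\psi)$ otherwise.
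Gates, and measurements that are not logical observables of the code, act as they do on faces.

At the first logical measurement we want a QM outcome, followed by a uniform face that contains the new state in the resulting one-qubit code.
From $\Pi$, give the outcome $\nu$ and the common face found above.
For each of the five states this choice has probability at least $\frac12\cdot\frac14$ in the wanted distribution.
So we can subtract weight $1/8$ from it, and let $(\Pi,\psi)$ sample the normalized remainder.
The model reproduces QM, and $F_\Pi=\Pi$.

\section{Conclusion}
We have determined the memory cost of ontological models of the $n$-qubit stabilizer subtheory.
For $n\ge2$, an outcome-deterministic model needs exactly $2^{n+1}\prod_{j=1}^n(2^j+1)$ ontic states, and an efficient model attains this number.
Asymptotically it uses one eighth of the memory of Ref.~\cite{HL}, also when the outcomes of whole contexts are fixed; see Table~\ref{tab:models}.

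\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcc}
Model&Memory (bits)&Deterministic\\\hline
Tableau \cite{AG}&$4n^2+2n$&\xmark\\
Lillystone-Emerson \cite{LE}&exponential&\cmark\\
Their second model \cite{LE}&$O(n^2)$&\xmark\\
Hindlycke-Larsson \cite{HL}&$4n^2+2n$&\cmark\\
This work, depth $1$&$n(n+3)/2+3$&\cmark\\
This work, depth $n$&$n(n+5)/2+2$&\cmark
\end{tabular}
\end{ruledtabular}
\caption{Memory and outcome determinism of contextual models, for $n\ge3$. The last two rows are the minima for their depths.}
\label{tab:models}
\end{table}

The saving has a price.
In compact storage a gate takes time $O(n^2)$ rather than the $O(n)$ of a full tableau, while a measurement takes $O(n^2)$ in both.
The model also lacks the signed conjugate basis with which Ref.~\cite{HL} follows many stabilizer groups through a circuit.

Theorem~2 gives an answer to the question of Lillystone and Emerson.
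In any model, the ontic state identifies the quantum state up to five candidates, and this needs no assumption of preparation independence.
Leaving even that much uncertainty costs about $n$ bits more than storing the quantum state.
It remains open where the exact minimum lies between $2^tN_n/5$ and $2^tN_n$ when only measurements are simulated, and how far the unoptimized constant in Theorem~4(a) can be raised.

\end{document}
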